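\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\providecommand{\bo}[1]{\boldsymbol{#1}}

\title{Limiting behavior of the SOBI estimates\\ from a single matrix identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Second order blind identification (SOBI) recovers uncorrelated stationary time series from their linear
mixtures by making several autocovariance matrices nearly diagonal. The unmixing matrix is estimated either
row by row (deflation-based SOBI) or as a whole (symmetric SOBI). The limiting behavior of both estimates
is known from the work of Miettinen and coauthors. The usual route to such results is to identify the
population maximizer, prove consistency, find the rate of convergence and linearize the estimating
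equations. In this paper we obtain the full result for both estimates from one exact matrix identity. A
first use of the identity gives the root-$T$ rate, with no preliminary identifiability or consistency
argument, and a second use gives the linear expansions. The proof is short and deterministic, and it shows
that the error of the expansions is of order $1/T$.

Keywords: Asymptotic linearity; Blind source separation; Deflation; Joint diagonalization; SOBI
\end{abstract}

\section{Introduction}

The blind source separation (BSS) problem is to recover a latent $p$-vector $\bo z$ from observations of
$\bo x=\bo\mu+\bo\Omega\bo z$, where the nonsingular {\it mixing matrix} $\bo\Omega$ is unknown. This
amounts to estimating the {\it unmixing matrix} $\bo\Omega^{-1}$ up to the order and signs of its rows; see
\citet{CJ} for an overview. If the sources are uncorrelated stationary time series, second moments are
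enough for this purpose. AMUSE \citep{TSHL} uses the autocovariance matrix at one lag, and SOBI
\citep{BACM} combines several lags.

The limiting distribution of the AMUSE estimate was found by \citet{MNOT12}, and that of the
deflation-based SOBI estimate by \citet{MNOT14}. Theorem~1 of \citet{MINOTT}, which we cite in its 2014
arXiv version, states the consistency and the linear expansions of both SOBI estimates. Its
deflation-based part is quoted from the earlier paper. For the symmetric part, consistency is deduced from
the uniform convergence of the criterion and the uniqueness of its population maximizer, after which the
estimating equations are linearized. The uniqueness, and the rate that is needed to discard the second order
terms, are left to the reader. Later work supplies such steps in related settings. \citet{BGNRV} establish
identifiability, consistency and asymptotic normality in turn for spatial data. \citet{VN}, who allow tied
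sources, first prove consistency and then extract the root-$T$ rate from the estimating equations.

Related results appear in matrix perturbation theory. \citet{Car} gave the first order perturbation of an
orthogonal joint diagonalizer (see also \citealp{KCL}), which is the symmetric expansion in the case of a
known covariance matrix. \citet{CL} bound the error of an approximate joint diagonalizer in a more general
block setting, and \citet{MHG} analyze the greedy extraction of tensor components one component at a time.

In this paper we give a short and complete proof of both parts of the theorem of \citet{MINOTT}. The
underlying idea is a classical one for a single matrix \citep{DK}: the error of an approximate eigenvector,
multiplied by an eigenvalue gap, is controlled by a residual. We write the residual equation for all lags
at once, so that eigenvalues become vectors. This equation holds for every candidate unmixing matrix,
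however far it is from the truth, and so it gives the rate without prior knowledge of consistency. The same
equation then gives the expansions of both estimates. The result itself and the estimating equations are due to
the authors cited above. Our contribution is the proof, which uses none of their results.

Section~\ref{model} describes the model. In Section~\ref{estimates} we define the two estimates and derive
their estimating equations. The theorem is stated in Section~\ref{properties}, and
Section~\ref{conclusion} lists some by-products of the argument. The proof is in the Appendix.

\section{The second order source separation model}\label{model}

Let $\bo x_1,\dots,\bo x_T$ be observations from the $p$-variate series
$\bo x_t=\bo\mu+\bo\Omega\bo z_t$, where $\bo\Omega$ is nonsingular and
\begin{itemize}
\item[(A1)] $E(\bo z_t)=\bo 0$ and $E(\bo z_t\bo z_t')=\bo I_p$,
\item[(A2)] for each $k\ge1$, $E(\bo z_t\bo z_{t+k}')=\bo\Lambda_k$ is diagonal and does not depend on $t$.
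\end{itemize}
We use the lags $1,\dots,K$ and put $\bo\Lambda_0=\bo I_p$. Write $\lambda_{kj}=(\bo\Lambda_k)_{jj}$, and
collect the autocovariances of the $j$th source in the vector
\[
\bo\lambda_j=(\lambda_{1j},\dots,\lambda_{Kj})'.
\]
Throughout, $\|\cdot\|$ is the Euclidean (Frobenius) norm and $\bo e_1,\dots,\bo e_p$ is the standard basis
of $\mathbb R^p$.

\section{BSS estimates based on autocovariance matrices}\label{estimates}

\subsection{Joint diagonalization}

Let $\hat{\bo S}_0$ be the sample covariance matrix and $\hat{\bo S}_1,\dots,\hat{\bo S}_K$ the symmetrized
sample autocovariance matrices. We take $\hat{\bo S}_0$ to be positive definite, which under (A4) below
is true with probability tending to one. Call a matrix
$\bo\Gamma=(\bo\gamma_1,\dots,\bo\gamma_p)'=(\gamma_{ji})$ {\it admissible} if
$\bo\Gamma\hat{\bo S}_0\bo\Gamma'=\bo I_p$, that is, if $\bo\Gamma=\bo U\hat{\bo S}_0^{-1/2}$ with $\bo U$
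orthogonal. For such a matrix write
\[
\bo A_k=\bo\Gamma\hat{\bo S}_k\bo\Gamma'
\quad\mbox{and}\quad
\bo a_{ji}=\bo a_{ij}=\big((\bo A_1)_{ji},\dots,(\bo A_K)_{ji}\big)'.
\]
The total $\sum_{i,j}\|\bo a_{ji}\|^2=\sum_k\|\hat{\bo S}_0^{-1/2}\hat{\bo S}_k\hat{\bo S}_0^{-1/2}\|^2$ is
the same for all admissible matrices. SOBI tries to concentrate it on the diagonal.

The estimating equations come from the plane rotations used in Jacobi algorithms \citep{Cla}. For
$i\ne j$, replace $\bo\gamma_j$ by $\bo\gamma_j\cos\theta+\bo\gamma_i\sin\theta$ and $\bo\gamma_i$ by
$\bo\gamma_i\cos\theta-\bo\gamma_j\sin\theta$. The matrix stays admissible, its other rows do not move, and
at $\theta=0$
\begin{equation}\label{rot}
\frac{d}{d\theta}\|\bo a_{jj}\|^2=4\bo a_{jj}'\bo a_{ji},\qquad
\frac{d}{d\theta}\|\bo a_{ii}\|^2=-4\bo a_{ii}'\bo a_{ji}.
\end{equation}

\subsection{The deflation-based approach}

\begin{definition}\label{defd}
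A deflation-based SOBI estimate is a matrix $\hat{\bo\Gamma}=(\hat{\bo\gamma}_1,\dots,\hat{\bo\gamma}_p)'$
such that, for each $j$, $\hat{\bo\gamma}_j$ maximizes $\sum_{k=1}^K(\bo\gamma'\hat{\bo S}_k\bo\gamma)^2$
subject to $\bo\gamma'\hat{\bo S}_0\bo\gamma=1$ and $\hat{\bo\gamma}_r'\hat{\bo S}_0\bo\gamma=0$, $r<j$.
\end{definition}

The estimate is admissible, and the $j$th maximum equals $\|\bo a_{jj}\|^2$. Rotating row $j$ with a later
row preserves the constraints on row $j$, so (\ref{rot}) gives
\begin{equation}\label{eed}
\bo a_{jj}'\bo a_{ji}=0,\qquad i>j.
\end{equation}

\subsection{The symmetric approach}

\begin{definition}\label{defs}
A symmetric SOBI estimate is an admissible matrix $\hat{\bo\Gamma}$ that maximizes
$\sum_j\|\bo a_{jj}\|^2$, or equivalently minimizes $\sum_{i\ne j}\|\bo a_{ji}\|^2$, with its rows ordered
so that $\|\bo a_{11}\|\ge\dots\ge\|\bo a_{pp}\|$.
\end{definition}

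Adding the two derivatives in (\ref{rot}) gives
\begin{equation}\label{ees}
(\bo a_{jj}-\bo a_{ii})'\bo a_{ji}=0,\qquad i\ne j.
\end{equation}
For admissible matrices, (\ref{eed}) and (\ref{ees}) are the estimating equations that \citet{MNOT14,MINOTT}
obtain with Lagrange multipliers. The maxima in both definitions are attained, since the criteria are
continuous and the constraint sets are compact. We do not assume that the maximizers are unique, and any
measurable choice is allowed.

\section{Asymptotic properties of the SOBI estimates}\label{properties}

Both estimates are affine equivariant: up to signs, $\hat{\bo\Gamma}\bo\Omega$ is the estimate computed from
$\bo z_1,\dots,\bo z_T$. It is therefore enough to treat $\bo\Omega=\bo I_p$. The remaining assumptions of
\citet{MINOTT} read
\begin{itemize}
\item[(A3)] $\|\bo\lambda_1\|>\dots>\|\bo\lambda_p\|$,
\item[(A4)] $\bo\Omega=\bo I_p$ and $\hat{\bo S}_k-\bo\Lambda_k=O_p(T^{-1/2})$ for $k=0,\dots,K$.
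\end{itemize}
We choose the signs of the rows so that $\hat\gamma_{jj}\ge0$. By the theorem below, this agrees, with
probability tending to one, with their convention that the row sums of
$\hat{\bo\Gamma}\hat{\bo S}_0^{1/2}$ are nonnegative. For $i\ne j$, let $\bo y_{ji}$ be the $K$-vector
with elements
\[
(\hat{\bo S}_k)_{ji}-\lambda_{kj}(\hat{\bo S}_0)_{ji},\qquad k=1,\dots,K.
\]

\begin{theorem}\label{main}
Assume (A1)--(A4). Both estimates satisfy $\hat{\bo\Gamma}=\bo I_p+O_p(T^{-1/2})$, so that
$\hat{\bo\Gamma}\to_p\bo I_p$, and
\[
\hat\gamma_{jj}-1=-\tfrac12\big((\hat{\bo S}_0)_{jj}-1\big)+O_p(T^{-1}),\qquad j=1,\dots,p.
\]
Moreover,
\begin{itemize}
\item[(i)] for the deflation-based estimate,
\begin{align*}
\hat\gamma_{ji}&=-\hat\gamma_{ij}-(\hat{\bo S}_0)_{ij}+O_p(T^{-1}), & i<j,\\
\hat\gamma_{ji}&=\frac{\bo\lambda_j'\bo y_{ji}}{\bo\lambda_j'(\bo\lambda_j-\bo\lambda_i)}+O_p(T^{-1}), & i>j,
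\end{align*}
\item[(ii)] for the symmetric estimate,
\[
\hat\gamma_{ji}=\frac{(\bo\lambda_j-\bo\lambda_i)'\bo y_{ji}}{\|\bo\lambda_j-\bo\lambda_i\|^2}+O_p(T^{-1}),
\qquad i\ne j.
\]
\end{itemize}
\end{theorem}

Multiplying by $\sqrt T$ gives Theorem~1 of \citet{MINOTT}, with remainders $O_p(T^{-1/2})$ in place of
$o_p(1)$. (In part (ii) of their statement, $\sqrt T\hat\gamma_{jj}$ is a misprint for
$\sqrt T(\hat\gamma_{jj}-1)$.)

After substituting the second line of (i) into the first, all the off-diagonal formulas take the form
\begin{equation}\label{unified}
\hat\gamma_{ji}=\frac{\bo w'\bo y_{ji}}{\bo w'(\bo\lambda_j-\bo\lambda_i)}+O_p(T^{-1}),\qquad
\bo w=\begin{cases}\bo\lambda_{\min(i,j)}&\mbox{(deflation-based),}\\
\bo\lambda_j-\bo\lambda_i&\mbox{(symmetric).}\end{cases}
\end{equation}
To first order, then, symmetric SOBI is the least squares regression of $\bo y_{ji}$ on
$\bo\lambda_j-\bo\lambda_i$, and deflation-based SOBI is the same regression with the instrument
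$\bo\lambda_{\min(i,j)}$. The expansions are linear in the matrices $\hat{\bo S}_k-\bo\Lambda_k$, so
Slutsky's theorem gives the limiting distribution.

\begin{corollary}\label{normal}
Assume (A1)--(A4), and suppose that the matrices $\sqrt T(\hat{\bo S}_k-\bo\Lambda_k)$, $k=0,\dots,K$, have a
joint centered normal limit. Let $(\bo D_{lm})_{ji}$ be the covariance, in this limit, of the $(j,i)$ elements
at lags $l$ and $m$. Then $\sqrt T(\hat{\bo\Gamma}-\bo I_p)$ has a centered, possibly singular, normal limit
with variances
\[
ASV(\hat\gamma_{jj})=\tfrac14(\bo D_{00})_{jj},\qquad
ASV(\hat\gamma_{ji})=\frac{\sum_{l,m=0}^Kw_lw_m(\bo D_{lm})_{ji}}{(\bo w'(\bo\lambda_j-\bo\lambda_i))^2},
\quad i\ne j,
\]
where $\bo w=(w_1,\dots,w_K)'$ is as in (\ref{unified}) and $w_0=-\bo w'\bo\lambda_j$.
\end{corollary}

These are the variance formulas that \citet[Theorem~2]{MINOTT} give for MA$(\infty)$ sources. The central
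limit theorem for the autocovariances of such sources is a separate matter, for which see \citet{MNOT12}.

\section{Concluding remarks}\label{conclusion}

The proof in the Appendix consists of one identity, a paragraph on the rate of each estimate, and a
substitution common to both. It never studies the population criterion. It also needs no uniform convergence
or argmax theorem, no expansion of $\hat{\bo S}_0^{-1/2}$ and no implicit function theorem.

Three extensions can be read from it. First, the argument is deterministic, so if the autocovariance
estimates converge at some other rate $\delta_T\to0$, the expansions hold with error $O_p(\delta_T^2)$.
Second, for the symmetric estimate it is enough that $\bo\lambda_1,\dots,\bo\lambda_p$ are distinct, which is
the condition used by \citet{BGNRV}. The map $\pi$ in the Appendix is then still one-to-one, and the
conclusion holds after the rows are relabeled by $\pi$ and their signs are fixed. Third, the global
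optimality of the symmetric estimate is used only to bound the vectors $\bo a_{ji}$, $i\ne j$. Part (ii)
therefore holds for every admissible, ordered solution of (\ref{ees}) for which these vectors are
$O_p(T^{-1/2})$; one only has to include their norms in the maximum defining $\epsilon$ below.

\section*{Appendix}

\noindent{\bf Proof of Theorem~\ref{main}}
\medskip

\noindent We drop the hats, and put $\bo E_k=\bo S_k-\bo\Lambda_k$ and
$\epsilon=\max_{0\le k\le K}\|\bo E_k\|$. The symbol $O(\epsilon^m)$ stands for a quantity of norm at most
$C\epsilon^m$ whenever $\epsilon\le\epsilon_0$, where the positive constants $C$ and $\epsilon_0$ depend only
on $\bo\Lambda_1,\dots,\bo\Lambda_K$. By (A4), such a quantity is $O_p(T^{-m/2})$. From now on $\epsilon$ is
small and no probability is involved.

Since $\bo S_0^{-1/2}=\bo I_p+O(\epsilon)$, the estimate $\bo\Gamma$ is within $O(\epsilon)$ of an orthogonal
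matrix. Thus $\bo\Gamma$ and the $\bo A_k$ are bounded, and the rows and columns of $\bo\Gamma$ have length
$1+O(\epsilon)$. As $\gamma_{jj}\ge0$, we have $\bo\gamma_j=\bo e_j+O(\epsilon)$ as soon as
$\gamma_{ji}=O(\epsilon)$ for all $i\ne j$.

\medskip
\noindent{\it The identity.}
Admissibility means that $\bo\Gamma'=(\bo\Gamma\bo S_0)^{-1}$. Hence
$\bo A_k\bo\Gamma\bo S_0=\bo\Gamma\bo S_k$, that is,
\[
\bo A_k\bo\Gamma-\bo\Gamma\bo\Lambda_k=\bo\Gamma\bo E_k-\bo A_k\bo\Gamma\bo E_0 .
\]
Collecting the $(j,i)$ elements for $k=1,\dots,K$, we get
\begin{equation}\label{key}
(\bo a_{jj}-\bo\lambda_i)\gamma_{ji}+\sum_{r\ne j}\bo a_{jr}\gamma_{ri}=\bo h_{ji},\qquad i,j=1,\dots,p,
\end{equation}
where $\bo h_{ji}=O(\epsilon)$ has elements $(\bo\Gamma\bo E_k-\bo A_k\bo\Gamma\bo E_0)_{ji}$. We first deduce
from (\ref{key}) that $\bo\Gamma=\bo I_p+O(\epsilon)$.

\medskip
\noindent{\it The rate of the symmetric estimate.}
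The admissible matrix $\bo S_0^{-1/2}$ gives $\sum_{r\ne j}\|\bo a_{jr}\|^2=O(\epsilon^2)$, where the sum is
over all pairs. The minimizer $\bo\Gamma$ does at least as well, so (\ref{key}) reduces to
\begin{equation}\label{gap}
(\bo a_{jj}-\bo\lambda_i)\gamma_{ji}=O(\epsilon),\qquad i,j=1,\dots,p.
\end{equation}
Column $i$ of $\bo\Gamma$ has an element of absolute value at least $1/(2\sqrt p)$, say in row $\pi(i)$, and
therefore $\bo a_{\pi(i)\pi(i)}=\bo\lambda_i+O(\epsilon)$. By (A3) and the ordering of the rows, $\pi$ is
strictly increasing, so $\pi(i)=i$. Thus $\bo a_{jj}-\bo\lambda_i$ is bounded away from zero for $i\ne j$, and
(\ref{gap}) gives $\gamma_{ji}=O(\epsilon)$.

\medskip
\noindent{\it The rate of the deflation-based estimate.}
We use induction on $j$. Suppose that $\bo\gamma_r=\bo e_r+O(\epsilon)$ for all $r<j$. For $r<j$, the
constraint $\bo\gamma_r'\bo S_0\bo\gamma_j=0$ then gives $\gamma_{jr}=O(\epsilon)$. The vector
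$\bo e_j-\sum_{r<j}(\bo\gamma_r'\bo S_0\bo e_j)\bo\gamma_r$, once normalized, satisfies the constraints on row
$j$ and equals $\bo e_j+O(\epsilon)$. By maximality,
$\|\bo a_{jj}\|\ge\|\bo\lambda_j\|-O(\epsilon)$. Now let $i>j$ and multiply (\ref{key}) by $\bo a_{jj}'$. The
terms with $r>j$ vanish by (\ref{eed}), and those with $r<j$ are $O(\epsilon)$ by the induction hypothesis.
Hence
\[
\bo a_{jj}'(\bo a_{jj}-\bo\lambda_i)\,\gamma_{ji}=O(\epsilon).
\]
The coefficient is at least $\|\bo a_{jj}\|(\|\bo a_{jj}\|-\|\bo\lambda_i\|)$, which is bounded away from zero
by (A3). So $\gamma_{ji}=O(\epsilon)$ for $i>j$ as well, and $\bo\gamma_j=\bo e_j+O(\epsilon)$.

\medskip
\noindent{\it The expansions.}
For both estimates we now have $\bo\Gamma=\bo I_p+O(\epsilon)$, and hence
$\bo A_k=\bo\Lambda_k+O(\epsilon)$. The constraint $\bo\Gamma\bo S_0\bo\Gamma'=\bo I_p$ becomes
\[
\bo\Gamma+\bo\Gamma'-2\bo I_p=-\bo E_0+O(\epsilon^2),
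\]
which gives the formula for $\gamma_{jj}$ and the first line of (i). For $i\ne j$, we have
$\bo h_{ji}=\bo y_{ji}+O(\epsilon^2)$, and the terms of the sum in (\ref{key}) with $r\ne i$ are
$O(\epsilon^2)$. So (\ref{key}) becomes
\begin{equation}\label{reg}
(\bo\lambda_j-\bo\lambda_i)\gamma_{ji}+\bo a_{ji}=\bo y_{ji}+O(\epsilon^2).
\end{equation}
Take $\bo w=\bo\lambda_j$ and $i>j$ for the deflation-based estimate, and
$\bo w=\bo\lambda_j-\bo\lambda_i$ for the symmetric estimate. Since $\bo a_{ji}=O(\epsilon)$, equations
(\ref{eed}) and (\ref{ees}) respectively give $\bo w'\bo a_{ji}=O(\epsilon^2)$. In both cases
$\bo w'(\bo\lambda_j-\bo\lambda_i)>0$ by (A3). Multiplying (\ref{reg}) by $\bo w'$ and dividing by this number
gives the second line of (i), and (ii). \qed

\begin{thebibliography}{99}

\bibitem[Bachoc et al.(2020)]{BGNRV}
Bachoc, F., Genton, M.~G., Nordhausen, K., Ruiz-Gazen, A. and Virta, J. (2020).
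Spatial blind source separation. {\it Biometrika} 107, 627--646.

\bibitem[Belouchrani et al.(1997)]{BACM}
Belouchrani, A., Abed-Meraim, K., Cardoso, J.-F. and Moulines, E. (1997).
A blind source separation technique using second-order statistics.
{\it IEEE Transactions on Signal Processing} 45, 434--444.

\bibitem[Cai and Li(2017)]{CL}
Cai, Y. and Li, R.-C. (2017). Perturbation analysis for matrix joint block diagonalization. arXiv:1703.00591.

\bibitem[Cardoso(1994)]{Car}
Cardoso, J.-F. (1994). Perturbation of joint diagonalizers. Technical report, T\'el\'ecom Paris.

\bibitem[Clarkson(1988)]{Cla}
Clarkson, D.~B. (1988). A least squares version of algorithm AS 211: the F-G diagonalization algorithm.
{\it Applied Statistics} 37, 317--321.

\bibitem[Comon and Jutten(2010)]{CJ}
Comon, P. and Jutten, C. (eds.) (2010). {\it Handbook of Blind Source Separation}. Academic Press.

\bibitem[Davis and Kahan(1970)]{DK}
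Davis, C. and Kahan, W.~M. (1970). The rotation of eigenvectors by a perturbation. III.
{\it SIAM Journal on Numerical Analysis} 7, 1--46.

\bibitem[Kuleshov et al.(2015)]{KCL}
Kuleshov, V., Chaganty, A. and Liang, P. (2015).
Simultaneous diagonalization: the asymmetric, low-rank, and noisy settings. arXiv:1501.06318.

\bibitem[Miettinen et al.(2012)]{MNOT12}
Miettinen, J., Nordhausen, K., Oja, H. and Taskinen, S. (2012).
Statistical properties of a blind source separation estimator for stationary time series.
{\it Statistics \& Probability Letters} 82, 1865--1873.

\bibitem[Miettinen et al.(2014)]{MNOT14}
Miettinen, J., Nordhausen, K., Oja, H. and Taskinen, S. (2014).
Deflation-based separation of uncorrelated stationary time series.
{\it Journal of Multivariate Analysis} 123, 214--227.

\bibitem[Miettinen et al.(2016)]{MINOTT}
Miettinen, J., Illner, K., Nordhausen, K., Oja, H., Taskinen, S. and Theis, F.~J. (2016).
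Separation of uncorrelated stationary time series using autocovariance matrices.
{\it Journal of Time Series Analysis} 37, 337--354. arXiv:1405.3388 (2014).

\bibitem[Mu et al.(2015)]{MHG}
Mu, C., Hsu, D. and Goldfarb, D. (2015).
Successive rank-one approximations for nearly orthogonally decomposable symmetric tensors.
{\it SIAM Journal on Matrix Analysis and Applications} 36, 1638--1659.

\bibitem[Tong et al.(1990)]{TSHL}
Tong, L., Soon, V.~C., Huang, Y.~F. and Liu, R. (1990). AMUSE: a new blind identification algorithm.
In {\it Proceedings of the IEEE International Symposium on Circuits and Systems}, 1784--1787.

\bibitem[Virta and Nordhausen(2021)]{VN}
Virta, J. and Nordhausen, K. (2021). Determining the signal dimension in second order source separation.
{\it Statistica Sinica} 31, 135--156.

\end{thebibliography}

\end{document}
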